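# Quasinormal Modes Beyond Kerr to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small deformation of a Kerr black hole shifts the frequencies of its quasinormal modes (QNMs), and the shifts can be expanded formally in the size of the deformation. We prove that this expansion converges, for every subextremal spin and every overtone, when the deformation is stationary and analytic in $r$ near the shell $r_+\le r\le 2M$ and near infinity. The deformation may break axisymmetry, move the horizon, and couple several fields. For a simple Teukolsky mode, every coefficient is given by convergent sums of radial integrals. Smoothness alone is not enough: a smooth deformation inside the ergoregion can make the series diverge, while one compactly supported outside it cannot.

## 1 Introduction

A disturbed black hole settles down by ringing at a discrete set of complex frequencies. These quasinormal modes (QNMs) are reviewed in [1]. For Kerr black holes the perturbation equations separate [2], and the spectrum can be computed accurately [3]. Using ringdown to test the Kerr hypothesis also requires the spectra of nearby spacetimes, where separability is usually lost.

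Zimmerman, Yang, Mark, Chen and Lehner [4] derived the first-order frequency shift of a deformed Kerr black hole, using a product defined on a complex radial contour. Their method was applied to weakly charged holes [5] and extended to modified gravity [6,7]. Higher orders were developed for one-dimensional problems in [8,9]. For Kerr, Lestingi, Sberna and Green [10] recently used the bilinear form of [11] to express the shift at any order through lower-order corrections to the mode. That expansion is formal, and they find that the QNM sum for the first mode correction can diverge. Nonseparable perturbations have also been treated numerically by complex scaling [12].

Rigorous definitions of Kerr QNMs, building on [13,14], were given by Stucker [15] and by Gajic and Warnick [16]. The latter also proved stability under perturbations that are small in their norms. Continuity under metric deformations is known for Kerr–de Sitter [17]. Convergence faces a further obstacle. The stationary wave operator is not elliptic at the horizon or in the ergoregion, so its inverse gains only one derivative, while a change of metric costs two. Analytic perturbation theory [18] therefore does not apply directly.

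Here we remove this obstacle. We show that the full three-dimensional operator is elliptic on a version of the contour of [3,4] that encloses the whole interval $[r_+,2M]$. This gives four results.

- The frequencies of the deformed black hole are convergent power series, or Puiseux series at degeneracies (Theorem 1).
- For a simple mode, the coefficients follow from radial quadratures, with no sum over overtones (Theorem 2).
- For real wave operators that deform Teukolsky operators, these series account for every nearby mode that is smooth at the horizon (Theorem 3).
- Smooth deformations in the ergoregion can have zero radius of convergence (Theorem 4).

To our knowledge, neither convergence nor divergence had been established for general metric deformations of Kerr. Analyticity of the modes in space is known from [19,20]. It motivates our function spaces but is not used in the proofs.

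## 2 Perturbations of Deformed Spacetimes

Let $|a|<M$, $b=\sqrt{M^2-a^2}$, $r_\pm=M\pm b$, $\Delta=(r-r_+)(r-r_-)$ and $\Sigma=r^2+a^2\cos^2\theta$. We use coordinates regular on the future horizon, related to Boyer–Lindquist coordinates by $dt=dt_{\rm BL}+2Mr\,dr/\Delta$ and $d\phi=d\phi_{\rm BL}+a\,dr/\Delta$.

Write the Teukolsky scalar of spin weight $s=0,\pm1,\pm2$ as $\Delta^{-s}e^{-i\omega t}u(r,\theta,\phi)$. The master equation [2] becomes $L^{(0)}u=0$, where

$$
\begin{aligned}
L^{(0)}&=\Delta\partial_r^2+\big[(1-s)\Delta'-4iM\omega r+2a\partial_\phi\big]\partial_r+\omega^2(r^2+2Mr)\\
&\qquad+2i\omega\big[sr-(1-s)M\big]-s-\mathcal S,\\
\mathcal S&=-\nabla^2-a^2\omega^2\cos^2\theta+2as\omega\cos\theta .
\end{aligned}\tag{1}
$$

Here $\nabla$ is the spin-weighted covariant derivative on the unit sphere, and $-\nabla^2$ has eigenvalues $l(l+1)-s^2$.

Fix a frequency $\omega_0\neq0$ and an angle $|\alpha|<\pi$ with $\operatorname{Im}(e^{i\alpha}\omega_0)>0$. When $\operatorname{Re}\omega_0>0$ we may take $\alpha=\pi/2$. Let $\mathcal U_H$ be any complex neighborhood of $[r_+,2M]$. Let $\mathcal U_\infty$ be the large-$|r|$ part of an open sector containing all directions between $0$ and $\alpha$.

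We allow $u$ to be a finite collection of spin-weighted fields. An operator
$$\sum_{i+j\le n}c_{ij}\cdot r^{-j}\nabla^j\partial_r^i$$
is *admissible of order $n$* if its matrix coefficients have the following properties.

1. They are smooth and bounded, with all their derivatives, on $(\mathcal U_H\cup[2M,\infty)\cup\mathcal U_\infty)\times S^2$.
2. They are holomorphic in $r$ on $\mathcal U_H$ and $\mathcal U_\infty$.
3. They are holomorphic in $(\omega,\eta)$ near $(\omega_0,0)$, with uniform bounds.

The parameter $\eta$ measures the deformation. We study $L(\omega,\eta)u=0$, where $P=r^{-2}L$ is admissible of order two and

$$
P(\omega,0)=P_*+r^{-1}B,\qquad P_*=r^{-2}\big[\Delta(\partial_r^2+\omega^2)+2a\partial_\phi\partial_r+\nabla^2\big],\tag{2}
$$

with $B$ admissible of order one. The operator (1) has this form. No analyticity in the angles is assumed, and the deformation need not vanish at $r_+$.

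We impose the outgoing condition by complex scaling, as in [15]. Let $\vartheta$ be smooth and monotone, equal to $0$ on $(0,1]$ and to $\alpha$ on $[2,\infty)$. Let $\Gamma$ be the path
$$r=x\,e^{i\vartheta(x/r_4)},\qquad x\ge r_1 .$$
The radii $r_1\in(M,r_+)$ and $r_4\gg M$ are fixed below. On any radial path we use the Sobolev norms

$$
\|u\|_k^2=\sum_{i+j\le k}\int |r^{-j}\nabla^j\partial_r^iu|^2\,|dr|\,d\Omega ,
$$

with $\partial_r$ taken along the path. A *QNM* is a nonzero smooth solution on $\Gamma\times S^2$ with $\|u\|_2<\infty$. Smoothness across the horizon is the ingoing condition, and it can be imposed without knowing where the deformed horizon lies.

## 3 Convergence of the Frequency Expansion

**The contour.** Up to sign, the principal symbol of $L(\omega,0)$ is

$$
p=\Delta\xi^2+2a\,\xi\,\sigma_\phi+|\sigma|^2,\tag{3}
$$

where $\sigma$ is a real covector on the sphere, so that $|\sigma_\phi|\le|\sigma|$. On a path $r(\rho)$ we have $\xi=\zeta/r'(\rho)$ with $\zeta$ real. Ellipticity means that $p\ne0$ unless $\zeta$ and $\sigma$ both vanish.

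For real $r>2M$ this holds because $\Delta>a^2$. On the complex part of $\Gamma$,
$$r\xi=\frac{x\zeta}{1+iy\vartheta'(y)},\qquad y=x/r_4 .$$
Thus $(r\xi)^2$ stays in a closed sector that is independent of $r_4$ and excludes the negative axis. It follows that $|(r\xi)^2+|\sigma|^2|\ge c(|r\xi|^2+|\sigma|^2)$. The rest of $p$ is smaller by a factor $O(1/r_4)$. We fix $r_4$ so large that ellipticity holds and the complex part of $\Gamma$ lies in $\mathcal U_\infty$.

Near the hole, set $r=M+b\cosh z$ with $z=\rho+i\delta$ and $0<\delta<\pi/2$. Then $\Delta=b^2\sinh^2z$, and

$$
p=\zeta^2+|\sigma|^2+\frac{2a\,\zeta\,\sigma_\phi}{b\sinh z},\qquad \operatorname{Im}\sinh z=\cosh\rho\,\sin\delta>0 .\tag{4}
$$

If $p=0$, its imaginary part gives $a\zeta\sigma_\phi=0$, and then $\zeta^2+|\sigma|^2=0$. The operator is therefore elliptic on this hyperbola, however small $\delta$ is.

To join the two paths, choose $2M<r_2<r_3<r_4$ with $[r_+,r_3]\subset\mathcal U_H$, and put $x=M+b\cosh\rho$. Let $\beta(x)\in[0,1]$ be smooth, equal to $1$ for $x\le r_2$, positive for $x<r_3$, and zero for $x\ge r_3$. Define the contour $\mathcal C$, parametrized by $\rho\in\mathbb R$, by
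$$r=M+b\cosh\big(\rho+i\delta\beta(x)\big)\quad\text{for } x\le r_3,$$
and let it follow $\Gamma$ for $x\ge r_3$. It arrives along $\Gamma$, loops around $[r_+,2M]$, and leaves along $\Gamma$.

On the compact pieces $r_2\le x\le r_3$ the operator is elliptic when $\delta=0$, and hence also for small $\delta$. We fix such a $\delta$, small enough that the region $\mathcal D$ inside the loop has closure in $\mathcal U_H$. We then choose $r_1<r_+$ in $\mathcal D$. The operator is now elliptic on all of $\mathcal C\times S^2$, which has no boundary.

On either end of $\mathcal C$,
$$P(\omega,0)=-e^{-2i\alpha}\big(\mathcal H-e^{2i\alpha}\omega^2\big)+O(1/x),\qquad \mathcal H=-\partial_x^2-x^{-2}\nabla^2 .$$
The error is a second-order operator in $\partial_x$ and $x^{-1}\nabla$ with $O(1/x)$ coefficients. The operator $\mathcal H$ is nonnegative and uniformly elliptic, and $e^{2i\alpha}\omega^2\notin[0,\infty)$. Hence $\|u\|_2\le C\|P(\omega,0)u\|_0$ for $u$ supported far out. Combining this with local elliptic estimates gives

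$$
\|u\|_2\le C\big(\|P(\omega,0)u\|_0+\|u\|_{H^1(\mathcal K)}\big)\tag{5}
$$

on $\mathcal C\times S^2$, for a compact set $\mathcal K$. The same estimate holds for $P_*$.

**The function spaces.** Let $\mathcal A$ consist of the smooth fields on $\Gamma\times S^2$ that decrease rapidly with all derivatives and extend holomorphically in $r$, smoothly in the angles, to a neighborhood of $\overline{\mathcal D}$. Let $X^k$ be the closure of $\mathcal A$ in $H^k(\mathcal C\times S^2)$. Admissible operators preserve $\mathcal A$. Therefore $P(\omega,\eta):X^2\to X^0$ is a holomorphic family of bounded operators.

By the maximum principle and the one-dimensional Sobolev inequality, convergence in $X^2$ implies uniform convergence of $u$ and $\partial_ru$ on $\overline{\mathcal D}$, with values in $L^2(S^2)$. An element of $X^2$ is thus holomorphic in $\mathcal D$, is $C^1$ along $\Gamma$, and is determined by its restriction to $\Gamma$.

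If $u\in X^2$ and $Pu\in\mathcal A$ with $\eta$ small, this restriction is smooth. Indeed, $u$ is smooth on $\mathcal C\times S^2$ by ellipticity, and it is a smooth solution in $\mathcal D\times S^2$ by Cauchy's formula. At the remaining point $r_3$ of $\Gamma$ it is $C^1$ in $r$, so it is a weak solution there. Ellipticity on the real axis near $r_3$ then makes it smooth.

Nonzero elements of the kernel of $P$ on $X^2$ are therefore QNMs. We call them *analytic QNMs*.

**The index.** By (5) and Rellich's theorem, $P(\omega,0)$ and $P_*$ have finite-dimensional kernel and closed range as maps $X^2\to X^0$. Their difference $r^{-1}B$ is compact. We claim that both have index zero.

The operator $P_*$ preserves each spin-weighted spherical harmonic. On each one it is a compact perturbation of the radial operator $(\Delta/r^2)(\partial_r^2+\omega^2)$.

The factor $\partial_r^2+\omega^2$ has kernel spanned by $e^{i\omega r}$. Its range is closed, by the one-dimensional version of (5). The range also contains every radial $f\in\mathcal A$, which is the image of
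$$\frac1{2i\omega}\left[e^{i\omega r}\int_{r_+}^re^{-i\omega r'}f\,dr'+e^{-i\omega r}\int_r^\infty e^{i\omega r'}f\,dr'\right]\in\mathcal A .$$
This factor has index $1$.

Multiplication by $\Delta/r^2$ is bounded below on $\mathcal C$. The only zero of $\Delta$ in $\mathcal D$ is $r_+$, so the range is the kernel of the continuous functional $f\mapsto f(r_+)$. This factor has index $-1$.

Each radial block of $P_*$ thus has index zero. Since the kernel of $P_*$ is finite-dimensional, all but finitely many blocks are injective, and hence bijective. The range of $P_*$ is closed, so it contains the closed span of those blocks. The index of $P_*$ is the sum over the finitely many others, which proves the claim.

**Reduction to a matrix.** We now use the standard Grushin reduction [21]. Let $d$ be the dimension of the kernel of $P(\omega_0,0)$. Choose $e_1,\dots,e_d\in\mathcal A$ spanning a complement of its range. Choose $\ell:X^2\to\mathbb C^d$, given by integrals against test fields on $\Gamma\times S^2$, that is bijective on the kernel. The map

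$$
\mathcal P(\omega,\eta):(u,c)\mapsto\Big(P(\omega,\eta)u+\sum_ic_ie_i,\ \ell(u)\Big)\tag{6}
$$

from $X^2\oplus\mathbb C^d$ to $X^0\oplus\mathbb C^d$ is invertible at $(\omega_0,0)$. A Neumann series gives a holomorphic inverse nearby.

Write $\mathcal P^{-1}(0,y)=(Uy,Ey)$, so that $E(\omega,\eta)$ is a holomorphic $d\times d$ matrix with $E(\omega_0,0)=0$. Then $Pu=0$ if and only if $u=Uy$ with $Ey=0$.

If $\omega_0$ is an isolated frequency, $\det E(\cdot,0)$ has a zero of finite order there. This order is the *multiplicity* of $\omega_0$, and $\omega_0$ is *simple* if it equals one. The Weierstrass preparation theorem, Puiseux's theorem and the implicit function theorem now give the main result.

**Theorem 1.** *Let $|a|<M$, let $P(\omega,\eta)$ be admissible and satisfy (2), and let $\omega_0\ne0$ be an isolated analytic QNM frequency at $\eta=0$. For small complex $\eta$, the analytic QNM frequencies near $\omega_0$ are exactly the zeros of the holomorphic function $\det E(\cdot,\eta)$. Their total multiplicity is constant, and they are given by convergent Puiseux series in $\eta$.*

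*If $\omega_0$ is simple, the frequency and the mode in $X^2$ are convergent power series. In particular, there are $C,\eta_*>0$ such that for all $n$ and all $|\eta|\le\eta_*/2$,*

$$
\Big|\omega(\eta)-\omega_0-\sum_{j=1}^n\eta^j\omega^{(j)}\Big|\le C\,(|\eta|/\eta_*)^{n+1}.\tag{7}
$$

Fractional powers are also absent when a degeneracy splits completely at first order. Write $E=(\omega-\omega_0)E_1+\eta E_2+\cdots$, and suppose that $E_1$ is invertible and $E_1^{-1}E_2$ has distinct eigenvalues. Setting $\omega=\omega_0+\eta z$ and applying the implicit function theorem to $\eta^{-d}\det E$ gives $d$ ordinary power series.

## 4 Frequency Shifts at Every Order

We now take the background operator to be (1).

**Angular projections.** For large $N$, let $\Pi_N$ be the Riesz projection of $\mathcal S+s^2$ onto its spectrum inside $|z|=(N+1)^2$. On this circle, the distance to the numbers $l(l+1)$ is at least $c\,(N+|z-(N+1)^2|)$.

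Since $\mathcal S+\nabla^2$ is bounded, the resolvent identity shows that $\Pi_N$ differs in norm by $O(1/N)$ from the projection onto spherical harmonics with $l\le N$. Hence $\Pi_N\to1$ strongly on $L^2(S^2)$ and on $X^0$. Each $\Pi_N$ has finite angular rank and commutes with $\partial_\phi$ and $L^{(0)}$.

Projecting and taking a joint eigenvector of $\mathcal S$ and $\partial_\phi$ shows that any nontrivial kernel contains a separated mode. There are no separated modes with $\operatorname{Im}\omega>0$ that are ingoing at the horizon and outgoing at infinity [22]. The half-plane $\operatorname{Im}(e^{i\alpha}\omega)>0$ meets the upper half-plane, so $P(\omega,0)$ is invertible somewhere in it. By the analytic Fredholm theorem, every nonzero Teukolsky frequency is isolated, and Theorem 1 applies to all of them.

**The product.** Let $\omega_0$ be simple, with mode $\psi=R(r)S(\theta)e^{im\phi}$. Choose $\ell$ so that $\ell(\psi)=1$ and $\ell$ vanishes on the other azimuthal numbers. The radial part of (1) is symmetric for the weight

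$$
w=(r-r_+)^{\nu_+}(r-r_-)^{\nu_-},\qquad \nu_\pm=-s\mp\frac{i(2Mr_\pm\omega_0-am)}{b}.
$$

Assume that $\nu_+\notin\mathbb Z$, which is automatic unless $\operatorname{Re}\omega_0=am/(2Mr_+)$. With $\psi^\dagger=wRSe^{-im\phi}$, the product of [4] takes the form

$$
\langle\psi|f\rangle=\frac1{1-e^{2\pi i\nu_+}}\int_{\mathcal C}dr\int d\Omega\,\psi^\dagger f .\tag{8}
$$

The weight is continued along $\mathcal C$ from its principal branch on the upper side of the loop.

Since $\psi^\dagger$ decays exponentially, (8) is continuous on $r^2X^0$. Integration by parts shows that it annihilates the range of $L^{(0)}$. For $f\in r^2\mathcal A$, collapsing the loop turns (8) into the Hadamard finite part of the integral along $\Gamma$ from $r_+$ to infinity. In particular it is nonzero, so its kernel is exactly the range of $L^{(0)}$. For integer $\nu_+$, the recursion below holds with any nonzero continuous functional that annihilates this range.

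Differentiate $PU+e_1E=0$ in $\omega$ and apply (8). Since $\partial_\omega E\ne0$ at a simple frequency, we find
$$\mathcal N=\langle\psi|\partial_\omega L^{(0)}\psi\rangle\ne0 .$$
We can therefore define a bounded operator $G:r^2X^0\to X^2$ by

$$
L^{(0)}Gf=\tilde f:=f-\frac{\langle\psi|f\rangle}{\mathcal N}\,\partial_\omega L^{(0)}\psi,\qquad \ell(Gf)=0 .\tag{9}
$$

**The recursion.** Normalize the deformed mode $u=\psi+\sum_{n\ge1}\eta^n\psi^{(n)}$ by $\ell(u)=1$. Let $J_n$ be the coefficient of $\eta^n$ in
$$L\Big(\omega_0+\sum_{0<j<n}\eta^j\omega^{(j)},\ \eta\Big)\Big[\psi+\sum_{0<j<n}\eta^j\psi^{(j)}\Big].$$
At order $n$ the equation reads $L^{(0)}\psi^{(n)}+\omega^{(n)}\partial_\omega L^{(0)}\psi+J_n=0$. Its unique solution is

$$
\omega^{(n)}=-\frac{\langle\psi|J_n\rangle}{\mathcal N},\qquad \psi^{(n)}=-GJ_n .\tag{10}
$$

Write $L=\sum_n\eta^nL^{(n)}$. The case $n=1$ is the formula of [4], in horizon-regular variables. The next order is

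$$
\omega^{(2)}=\frac{\langle\psi|V_1GV_1\psi\rangle-\langle\psi|V_2\psi\rangle}{\mathcal N},\tag{11}
$$

where
$$V_1=L^{(1)}+\omega^{(1)}\partial_\omega L^{(0)},\qquad V_2=L^{(2)}+\omega^{(1)}\partial_\omega L^{(1)}+\tfrac12(\omega^{(1)})^2\partial_\omega^2L^{(0)}.$$
This algebra is that of Rayleigh–Schrödinger theory, and a formal version appears in [10].

It remains to evaluate $G$. Because $G$ is bounded and $G\tilde f=Gf$,

$$
Gf=\lim_{N\to\infty}G\,\Pi_N\tilde f\qquad\text{in }X^2 .\tag{12}
$$

Each approximant solves a finite system of radial Teukolsky equations at the single frequency $\omega_0$. For a spheroidal harmonic other than that of $\psi$, with radial source $F$ and its own weight $w$, the solution is

$$
\frac{R^{\rm up}(r)\int_{r_+}^rwR^{\rm in}F\,dr'+R^{\rm in}(r)\int_r^\infty wR^{\rm up}F\,dr'}{w\Delta\,(R^{\rm in}\partial_rR^{\rm up}-R^{\rm up}\partial_rR^{\rm in})}.\tag{13}
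$$

Here $R^{\rm in}$ is the homogeneous solution holomorphic at $r_+$, $R^{\rm up}$ is the one that decays along $\Gamma$, and the first integral is a finite part. To check holomorphy at $r_+$, write $R^{\rm up}=cR^{\rm in}+(r-r_+)^{-\nu_+}h$ with $h$ holomorphic. The nonanalytic terms proportional to $c$ cancel between the two integrals, and the remaining terms are holomorphic.

The harmonic of $\psi$ itself, harmonics with integer $\nu_+$, and any Jordan blocks of $\mathcal S$ are also solved by variation of constants. The conditions $u\in X^2$ and $\ell(u)=0$ fix their integration constants uniquely. Together with Theorem 1, this proves the following.

**Theorem 2.** *For a simple Teukolsky mode and an admissible deformation, the recursion (10) gives the Taylor coefficients of the exact frequency and mode. The angular sums (12) converge at each order, and the resulting series in $\eta$ converge for small $|\eta|$.*

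## 5 Modes That Are Only Assumed Smooth

We next show that no modes are lost by working in $X^2$. Let $L^{(0)}$ be a direct sum of Teukolsky operators, and let $\eta$ be real. Assume that the second-order part $L_2$ of $L$ is real and scalar for real $r$, as it is for the wave operator of a real metric. All norms in this section are on $\Gamma\times S^2$.

**A redshift estimate.** We commute with $\partial_r$, following [23,14]. First let $u$ be smooth and supported in $r_1\le r<r_4$. Put
$$v=\partial_r^ku,\qquad I_j=\|\nabla^j\partial_r^{k+1-j}u\|_0,\qquad \mathcal E=\|Lu\|_k+|\eta|\,\|u\|_{k+1}+\|u\|_k .$$
Constants without the subscript $k$ are independent of $k$.

Solve (1) for $\nabla^2u$, differentiate, and use the elliptic estimate on each sphere. This gives
$$I_j\le C_j(I_{j-1}+I_{j-2})+C_k\mathcal E,\qquad 2\le j\le k+1 .$$
We also have $I_1\le\epsilon I_2+C_\epsilon(I_0+\|u\|_k)$ for every $\epsilon>0$. To see this, apply the one-dimensional inequality $\|f'\|\le\tau\|f''\|+C\tau^{-1}\|f\|$ to the $l$th spherical harmonic of $\partial_r^{k-1}u$, with $\tau\sim1/(\epsilon l)$. The harmonics with bounded $l$ are controlled by $\|u\|_k$. Combining these bounds,

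$$
\|v\|_1\le CI_0+C_k\mathcal E,\qquad \|u\|_{k+1}\le C_k(I_0+\mathcal E).\tag{14}
$$

The only $r$-dependent coefficient in (3) is $\Delta$. Hence
$$\big\|L_2v+k\Delta'\partial_rv\big\|_0\le C\|v\|_1+C_k\mathcal E .$$
Let $\gamma^{rr}$ and $\gamma^{AB}$ be the radial and angular coefficients of $L_2$. Since $L_2$ is real and scalar, integration by parts gives
$$2\operatorname{Re}\int\overline{\partial_rv}\,L_2v=\int_{r=r_1}\big(-\gamma^{rr}|\partial_rv|^2+\gamma^{AB}\overline{\nabla_Av}\,\nabla_Bv\big)\,d\Omega+O(\|v\|_1^2).$$
For small $\eta$ the boundary term is nonnegative, because $\Delta(r_1)<0$. Since $\Delta'\ge2(r_1-M)>0$, we obtain
$$kI_0^2\le C\|v\|_1^2+C_k\mathcal EI_0 .$$

For large $k$, (14) now gives $\|u\|_{k+1}\le C_k\mathcal E$. For small $\eta$ the term $|\eta|\,\|u\|_{k+1}$ can be absorbed. The elliptic estimates of Section 3 and their higher-order versions hold on $x\ge r_2$, and they remove the restriction on the support. For $u\in H^\infty$ we thus have

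$$
\|u\|_{k+1}\le C_k\big(\|Pu\|_k+\|u\|_{H^k(\mathcal K)}\big),\tag{15}
$$

uniformly near $(\omega_0,0)$.

**Injectivity for Kerr.** By density, we may take the $e_i$ in $\Pi_{N_0}\mathcal A$ for some $N_0$. Suppose that $u\in H^{k+1}$ and $\mathcal P(\omega_0,0)(u,c)=0$.

For $N\ge N_0$, the field $\Pi_Nu$ solves a finite radial system with holomorphic source, which we put in triangular form. Each equation has exponents $0$ and $-\nu_+$ at $r_+$. Since $\operatorname{Re}\nu_+$ does not depend on $m$, we can take $k>|\operatorname{Re}\nu_+|+2$ for all the equations at once.

A $C^k$ solution of such an equation is holomorphic at $r_+$. To see this, subtract its Taylor polynomial of degree $k$. The new source is holomorphic and $O((r-r_+)^k)$, so Frobenius' method gives a holomorphic solution that is $O((r-r_+)^{k+1})$. The difference is a homogeneous solution that vanishes faster than either exponent allows, so it is zero.

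Working through the triangular system and continuing analytically over $\overline{\mathcal D}$, we get $\Pi_Nu\in X^2$. The choice of the $e_i$ then forces $c=0$, and $\Pi_Nu$ lies in the finite-dimensional kernel on $X^2$. So does its limit $u$. Finally, $\ell(u)=0$ gives $u=0$.

**Uniform injectivity.** It follows that, near $(\omega_0,0)$,

$$
\|u\|_{k+1}+|c|\le C_k\Big(\big\|Pu+\textstyle\sum_ic_ie_i\big\|_k+|\ell(u)|\Big).\tag{16}
$$

Otherwise there would be a sequence with $(\omega,\eta)\to(\omega_0,0)$ along which the left side equals $1$ and the bracket tends to $0$. By (15) and Rellich's theorem, a weak limit would be a nonzero element of the kernel just excluded.

Let $u$ be any QNM with $(\omega,\eta)$ in this neighborhood. It lies in $H^\infty$ by uniform ellipticity at large $r$. Put $y=\ell(u)$ and apply (16) to $(u-Uy,-Ey)$. The right side vanishes, so $u=Uy$ and $Ey=0$.

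**Theorem 3.** *Let $L$ be an admissible deformation of a direct sum of Teukolsky operators, with real scalar principal symbol for real $r$ and $\eta$. For small real $\eta$, every QNM with frequency near $\omega_0$ is analytic. The series of Theorem 1 therefore give all of these frequencies.*

The estimate has one more consequence that we need. Polynomial approximation in $r$ on $[r_1,r_4]$ shows that $\mathcal A$ is dense in $H^k$. By (16), the inverse of $\mathcal P(\omega_0,0)$ extends to a bounded map
$$H^k\oplus\mathbb C^d\to H^{k+1}\oplus\mathbb C^d$$
for every large $k$. The finite-part form of (8) is also continuous for large $k$. Thus $G$ extends to $r^2H^k$, and (10) defines a unique formal series for any smooth, compactly supported deformation.

## 6 Bumpy and Charged Black Holes

The first application is to deformations that change the horizon. In the Kerr–Schild form of the metric, replace $2Mr$ by $2Mr+\eta F(r,\theta,\phi)$. The determinant is unchanged, and the scalar wave operator becomes
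$$L=L^{(0)}-\eta\,(\partial_r+i\omega)\,F\,(\partial_r+i\omega).$$
Theorems 1–3 apply whenever $F/r$ is a real admissible coefficient. For example, $F$ can be any real smooth function on the sphere, in which case the spacetime need have no rotational symmetry.

Theorem 1 also covers gravitational perturbations without a decoupled master equation. Consider the linearized Einstein–Maxwell equations on Kerr–Newman in harmonic and Lorenz gauges, written in Cartesian Kerr–Schild components. Their second-order part is the scalar wave operator times the identity. The remaining terms have order at most one. Their coefficients are $O(r^{-2})$ and rational in $r$, with poles only at $\Sigma=0$ or $r=\pm ia$.

Write the perturbation of the potential as $Q$ times a new unknown, and divide the Maxwell equation by $Q$. The background field is linear in $Q$, so the system now depends polynomially on $q=Q^2$. After multiplication by $\Sigma/r^2$, it is admissible with $\eta=q$ and satisfies (2).

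Every isolated nonzero frequency of this system at $q=0$ therefore continues as convergent Puiseux series in $q$, at any subextremal spin and with the full coupling retained. The spectrum of the gauge-fixed system includes gauge and constraint-violating modes as well as physical ones. For Kerr–Newman itself, Hintz's recent separation [24] offers another route to the physical spectrum. The present argument applies equally after adding any admissible second-order coupling of size $O(\eta)$.

## 7 Divergence from Deformations of the Ergoregion

The second application is to smooth, compactly supported deformations that depend holomorphically on $(\omega,\eta)$.

Suppose first that the support lies in the exterior region $\Delta>a^2\sin^2\theta$, where (3) is elliptic for real $r$. By Section 5, $\mathcal P(\omega_0,0)$ is invertible on the space
$$\{u\in H^{k+1}:P(\omega_0,0)u\in H^k\}\oplus\mathbb C^d .$$
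The fields in this space are $H^{k+2}$ near the support of the deformation. Also, $P(\omega,0)-P(\omega_0,0)$ has order one. Hence $\mathcal P(\omega,\eta)$ is a bounded holomorphic family on this space, and the conclusions of Theorem 1 hold for its QNMs.

Inside the ergoregion the situation changes, because waves of fixed frequency can have arbitrarily short wavelength. We use these waves to couple two bumps whose relative angle depends on $\eta$.

Take $a\ne0$, $s=0$, and a simple mode with $\nu_+\notin\mathbb Z$. The wave equation is $\operatorname{div}(\mathfrak g\,d\Psi)=0$, where $\mathfrak g=\sqrt{-g}\,g^{-1}/\sin\theta$ and the divergence refers to $dt\,dr\,d\Omega$. Any real symmetric tensor near the Kerr value $\mathfrak g^{(0)}$ determines a Lorentzian metric.

A stationary change $h$ of $\mathfrak g$ adds $W[h]=\operatorname{div}(h\,d\,\cdot)$ to the operator. If $h_1$ and $h_2$ have zero azimuthal average, their first-order shifts vanish. By (11), their mixed second-order shift is

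$$
\mathcal B(h_1,h_2)=\frac{\langle\psi|W[h_1]GW[h_2]\psi\rangle+\langle\psi|W[h_2]GW[h_1]\psi\rangle}{\mathcal N}.\tag{17}
$$

We extend $\mathcal B$ bilinearly to complex tensors.

**Short waves.** Let $O$ be a nonempty axisymmetric open subset of the ergoregion, $r>r_+$ and $\Delta<a^2\sin^2\theta$. The functions $R$, $S$ and $(wR^2)'$ are analytic and not identically zero. Choose a small disc $D_0$ in the $(r,\theta)$ projection of $O$ on which none of them vanishes, and on which
$$\sin^{-2}\theta<\Lambda<a^2/\Delta$$
for some constant $\Lambda$. Define a real function $\Theta$ on $D_0$ by
$$\partial_\theta\Theta=\sqrt{\Lambda-\sin^{-2}\theta},\qquad \Delta\,\partial_r\Theta=-a+\sqrt{a^2-\Lambda\Delta}.$$
Then (3) vanishes on $d(\phi+\Theta)$.

Let $L^t$ be the transpose of $L^{(0)}(\omega_0)$ with respect to $dr\,d\Omega$. As in geometric optics [25], for an amplitude $A(r,\theta)$ we have
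$$L^t\big(e^{-i\lambda(\phi+\Theta)}A\big)=e^{-i\lambda(\phi+\Theta)}(\lambda TA+L^tA).$$
Here $T$ equals $-2i\big(\sqrt{a^2-\Lambda\Delta}\,\partial_r+\partial_\theta\Theta\,\partial_\theta\big)$ plus a smooth function. After shrinking $D_0$, we solve $TA_0=0$ with $A_0$ nowhere zero, and $TA_{n+1}=-L^tA_n$, by integrating along this real nonvanishing vector field.

Fix $k$ as in Section 5. For large integers $j$, set
$$v_j=e^{-i(m+j)(\phi+\Theta)}\sum_{n=0}^{k+1}(m+j)^{-n}A_n .$$
Then $L^tv_j=O(j^{-k-1})$.

Choose cutoffs $\chi_0,\chi_1,\chi_2\in C_c^\infty(D_0)$ such that $\chi_2\ge0$ is nonzero, $\chi_0=1$ near the support of $\chi_2$, and $\chi_1=1$ near the support of $\chi_0$. Put
$$F_j=\chi_2\bar v_j,\qquad u_j=GF_j,\qquad K_j=[L^{(0)},\chi_1]^t\,v_j .$$

The source $F_j$ has azimuthal number $m+j\ne m$, so $\langle\psi|F_j\rangle=0$ and $L^{(0)}u_j=F_j$. The solution has the same azimuthal number, and $\|u_j\|_0=O(j^k)$. Pairing the identity $L^{(0)}(\chi_1u_j)=F_j+[L^{(0)},\chi_1]u_j$ with $v_j$ gives

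$$
\int K_ju_j=-\int\chi_2|v_j|^2+O(1/j)\ \longrightarrow\ -\int\chi_2|A_0|^2\ne0 .\tag{18}
$$

**The two bumps.** Consider the divergence-free vector fields
$$Y=\partial_\phi+\frac m{\omega_0}\partial_t,\qquad Z=\partial_r+\frac{R'}{i\omega_0R}\partial_t .$$
At frequency $\omega_0$ they act as $\partial_\phi-im$ and $\partial_r-R'/R$, so both annihilate $\psi$. Define
$$h_{1j}=\frac{K_j}{(\ln wR^2)'\,\psi^\dagger}\,(Y\otimes Z+Z\otimes Y),\qquad h_{2j}=\frac{F_j}{\psi}\,\partial_t\otimes\partial_t .$$
These tensors have azimuthal numbers $-j$ and $j$. Each of their derivatives grows at most polynomially in $j$. They satisfy
$$W[h_{1j}]\psi=0,\qquad W[h_{2j}]\psi=-\omega_0^2F_j .$$

At frequency $\omega_0$ we have $Y^t\psi^\dagger=0$, $Z^t\psi^\dagger=-(\ln wR^2)'\psi^\dagger$ and $Yu_j=iju_j$. Integrating by parts in (17) therefore gives
$$\mathcal B(h_{1j},h_{2j'})=\delta_{jj'}\,\frac{ij\omega_0^2}{\mathcal N}\int K_ju_j .$$
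By (18), the diagonal entries have modulus at least one for all $j\ge j_0$. Multiply each $h_{1j}$ by a constant of modulus at most one, so that these entries equal $1$.

The sums $h_i=\sum_{j\ge j_0}e^{-\sqrt j}\,h_{ij}$, for $i=1,2$, are smooth. Keeping only the term $j=n^2$, we find for large $n$ that

$$
\frac{|\mathcal B(h_1,\partial_\phi^nh_2)|}{n!}=\frac1{n!}\sum_{j\ge j_0}j^ne^{-2\sqrt j}\ \ge\ \Big(\frac n{e^2}\Big)^n .\tag{19}
$$

Now replace each $h_i$ by its real or its imaginary part. For at least one of the four choices, the lower bound in (19) holds with a factor $1/4$ for infinitely many $n$. We fix that choice.

**The family of metrics.** Let $\Phi_\eta$ be the twist $\phi\mapsto\phi+\eta\chi_0(r,\theta)$, which preserves $dt\,dr\,d\Omega$. For $\mu\in[0,1]^2$, set

$$
\mathfrak g(\eta)=(\Phi_\eta)_*\mathfrak g^{(0)}+\eta\,(\mu_1h_1+\mu_2h_2).\tag{20}
$$

Because Kerr is axisymmetric, this is a polynomial of degree two in $\eta$. It equals $\mathfrak g^{(0)}$ outside $O$.

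Pulling back by $\Phi_\eta$ takes formal solutions to formal solutions, so it leaves the frequency series unchanged. Since $\chi_0=0$ near the support of $h_1$ and $\chi_0=1$ near that of $h_2$, the pullback of (20) is
$$\mathfrak g^{(0)}+\eta\mu_1h_1+\eta\mu_2\,h_2(r,\theta,\phi+\eta).$$
Thus $\omega^{(n+2)}$ is a polynomial in $\mu$ of degree at most $n+2$, and its $\mu_1\mu_2$ coefficient is $\mathcal B(h_1,\partial_\phi^nh_2)/n!$.

Suppose that the series had positive radius of convergence for every $\mu\in[0,1]^2$. By Baire's theorem, there would be a smaller square on which $|\omega^{(n)}(\mu)|\le C^n$ for all $n\ge1$. By Chebyshev's growth bound and Cauchy's estimates, each coefficient of a polynomial of degree at most $n$ is bounded by $C_1^{\,n}$ times its supremum on that square. This contradicts (19), and we have proved the following.

**Theorem 4.** *Let $0<|a|<M$, and let $\omega_0\neq0$ be a simple scalar QNM frequency with $\nu_+\notin\mathbb Z$. For every nonempty axisymmetric open subset $O$ of the ergoregion, there is a family of smooth stationary Lorentzian metrics, analytic in $\eta$ and equal to Kerr at $\eta=0$ and outside $O$, whose frequency series (10) has zero radius of convergence. For every such family that instead differs from Kerr only in a compact subset of the exterior region $\Delta>a^2\sin^2\theta$, the radius of convergence is positive.*

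## 8 Outlook

For admissible deformations, the shift of [4] is the first term of a convergent expansion, and all later terms can be computed from the separated Kerr equations at one frequency. Completeness of the QNMs is not needed. The construction in Section 7 shows how convergence can fail for smooth deformations: the ergoregion carries arbitrarily fine azimuthal structure from one bump to another.

Several questions remain. We have not given a numerical value for the radius of convergence, and we claim no uniformity in the mode or as $|a|\to M$. The theorems concern stationary deformations of second-order equations. They do not cover the time-dependent driving considered in [4], or operators of higher differential order, such as those produced by metric reconstruction or higher-derivative effective theories. Whether those series converge is a natural next problem.
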